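\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mes}{\mathcal{E}}
\newcommand{\mc}{\mathcal{E}^{\mathbb{C}}}
\newcommand{\mesadm}{\mathcal{E}^{\mathrm{adm}}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\nd}[1]{|#1|_\partial}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
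\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zero estimates for multiple Eisenstein series]
{Zero estimates for the $\mathfrak{sl}_2$-algebra of multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Kanno showed that multiple Eisenstein series form a weight-graded $\sltwo$-algebra. We prove a quantitative form of this theorem, allowing coefficients which are polynomials in $q$: a relation which holds at sufficiently many points holds identically, in each weight and each degree separately. The number of points is linear in the degree. It is polynomial in the weight if the depth is bounded, or if the series lie in a fixed finitely generated algebra. This gives an analogue of Nesterenko's multiplicity estimate for every finite family of multiple Eisenstein series. The proof interpolates the values of these series at continued fractions holomorphically in the digits.
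\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to replace the identities in the main theorems of Bachmann and Kanno \cite{BK} by inequalities, and by conditions at finitely many points. For $k_1,\dots,k_r\geq2$ and $\tau\in\HH$, the \emph{multiple Eisenstein series} of weight $k_1+\cdots+k_r$ and depth $r$, which goes back to Gangl, Kaneko and Zagier \cite{GKZ}, is
\[
G_{k_1,\dots,k_r}(\tau)=\sum_{\substack{\lambda_1\succ\cdots\succ\lambda_r\succ0\\ \lambda_i\in\ZZ\tau+\ZZ}}\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\]
Here the points $m\tau+n$ are ordered lexicographically in $(m,n)$, and Eisenstein summation is used if $k_1=2$. These series are holomorphic in $q=e^{2\pi i\tau}$ for $|q|<1$. The constant $1$ has weight and depth $0$. We write $\mes_k$ and $\mc_k$ for the rational and the complex span in weight $k$, and $\mes$, $\mc$, $\mc_{\leq k}$ for the corresponding sums. The span of $1$ and the series with $k_1\geq3$ is a subalgebra $\mesadm$ of the algebra $\mes$.

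By \cite[Main Theorems A and B]{BK} one has
\begin{equation}\label{eq:BK}
\mc=\bigoplus_{k\geq0}\mc_k,\qquad \mc_k=\mes_k\otimes_\QQ\CC,\qquad \mes=\mesadm[G_2]\,,
\end{equation}
where $G_2$ is transcendental over $\mesadm$. Moreover, the weight operator $W$, the derivative $2\pi i\frac{d}{d\tau}$ and $\delta=-\frac12\frac{\partial}{\partial G_2}$ form an $\sltwo$-triple. So if a combination of multiple Eisenstein series vanishes identically, then so do its homogeneous parts and their images under $\delta$. The proof passes to a limit at the real line, and it gives no information about a combination which is only small, or which only has many zeros.

For modular forms such information is provided by the valence formula. For quasimodular forms, Nesterenko \cite[Theorem 3]{Ne} proved that
\begin{equation}\label{eq:Nes}
\ord_{q=0}Q(q,G_2,G_4,G_6)\ll(L+1)D^3
\end{equation}
for every nonzero polynomial $Q$ of degree at most $L$ in $q$ and at most $D\geq1$ in the other variables. Zorin \cite{Zo} treated a larger differential system, and Craig \cite{Cr} gave Sturm bounds for quasimodular forms of mixed weight. The proof of \eqref{eq:Nes} depends on Ramanujan's differential equations, and no closed system of this kind is available once $G_3$ is adjoined. Independence results for Eisenstein series of odd weight were obtained by Pupyrev \cite{Pu}. The zeros of these series, and those of $G_{2,\dots,2}$, were studied in \cite{IR} and \cite{KS}.

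We will consider three families of graded subspaces $V_k\subset\mc_{\leq k}$, $k\geq2$, each with a sequence of numbers $b_k$. Fix $\varepsilon>0$.
\begin{enumerate}[(a)]
\item Fix algebraically independent homogeneous $f_1,\dots,f_n\in\mc$, $n\geq1$. Put $V_k=\CC[f_1,\dots,f_n]\cap\mc_{\leq k}$ and $b_k=k^{2n-1+\varepsilon}$.
\item Fix $r\geq1$. Let $V_k$ be spanned by the series of weight at most $k$ and depth at most $r$, and put $b_k=k^{4r+3+\varepsilon}$.
\item Put $V_k=\mc_{\leq k}$ and $b_k=C^k$ for a suitable absolute constant $C$.
\end{enumerate}
Let $Z(F)$ be the number of zeros of $F$ in the disc $|q|\leq e^{-\pi}$, counted with multiplicity, and let $Z(0)=\infty$. This disc contains the cusp and the image of the standard fundamental domain.

\begin{mainthm}\label{thm:A}
In each of the cases {\upshape(a)}, {\upshape(b)} and {\upshape(c)} there is a constant $c$, independent of $k\geq2$ and $L\geq0$, with the following property. If the elements $F_{l,h}\in V_k\cap\mc_h$ are not all zero, then
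\[
Z\Bigg(\sum_{l=0}^L\sum_{h=0}^kq^lF_{l,h}\Bigg)\leq c\,(1+k^2L)\,b_k\,.
\]
\end{mainthm}

The weight grading in \eqref{eq:BK} is the statement that the left-hand side is finite for $L=0$. We also obtain the following counterpart of \eqref{eq:Nes}, in which no differential equation is assumed.

\begin{cor}\label{cor:Nes}
Let $F_1,\dots,F_m\in\mc$, and let $n$ be the transcendence degree of the algebra generated by their homogeneous parts. If $Q$ has degree at most $L$ in $q$ and at most $D\geq1$ in the other variables, then either $Q(q,F_1,\dots,F_m)=0$ or
\[
\ord_{q=0}Q(q,F_1,\dots,F_m)\leq Z\big(Q(q,F_1,\dots,F_m)\big)\ll_{F_1,\dots,F_m}(L+1)D^{2n+2}\,.
\]
\end{cor}

The second main result bounds the operators whose existence was shown in \cite{BK}. For $y>0$ put $\|F\|_y=\sup_{\Im\tau\geq y}|F(\tau)|$, and write $F_h$ for the part of weight $h$ of $F\in\mc$.

\begin{mainthm}\label{thm:B}
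In each of the cases {\upshape(a)}, {\upshape(b)} and {\upshape(c)} there is a constant $c$ such that
\[
\|\delta^mF_h\|_{1/2}\leq e^{c\,b_k}\|F\|_{1/2}\qquad(k\geq2,\ F\in V_k,\ h,m\geq0)\,.
\]
\end{mainthm}

By \eqref{eq:Fourier} below, the spaces in (b) and (c) are also spanned by the $q$-analogues of multiple zeta values with entries at least $2$ and the same bounds on weight and depth. So both theorems apply to these $q$-series.

By linear algebra, some combination as in Main Theorem~\ref{thm:A} vanishes at $q=0$ to order at least $(L+1)\dim V_k-1$. Therefore the linear dependence on $L$ is best possible. We have $\dim V_k\asymp k^n$ in case (a) and $\dim V_k\asymp k^r$ in case (b), see Remark~\ref{rem:dim}, so the exponents have the correct order of growth in $n$ and $r$. For $L=0$ and $\varepsilon<1$, the bound in case (a) is of smaller order than $(\dim V_k)^2$. One may expect the bound $O((L+1)\dim V_k)$, but we do not reach it. Our method uses continued fractions, where a digit of size $N$ provides about $N$ points but divides the imaginary part by $N^2$.

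The paper is organized in the following way. Section~\ref{sec:lowering} introduces a family of operators which lower the weight, the first of which is $-2\delta$. In Section~\ref{sec:main} we rewrite a transformation formula of Yu \cite{Yu} in terms of these operators and state the main estimate. From it we deduce the results for constant coefficients in Section~\ref{sec:constant}, and those for polynomial coefficients in Section~\ref{sec:polynomial}. The main estimate is proved in Section~\ref{sec:proof}. The letters $C$ and $\kappa$ denote positive constants which may change from line to line, and which are absolute unless we say otherwise.

\section{Lowering operators}\label{sec:lowering}

In this section we set up the algebraic framework, taking \eqref{eq:BK} as known. For an index $\mathbf{k}=(k_1,\dots,k_r)$ of weight $k$ put
\[
\hat g_{\mathbf k}=(-2\pi i)^k\sum_{\substack{c_1>\cdots>c_r>0\\ d_1,\dots,d_r>0}}\ \prod_{j=1}^r\frac{d_j^{k_j-1}q^{c_jd_j}}{(k_j-1)!},\qquad \hat g_\varnothing=1\,.
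\]
The Fourier expansion in \cite[Section 2]{BT} has the form
\begin{equation}\label{eq:Fourier}
G_{\mathbf k}=\hat g_{\mathbf k}+\sum_{\mathbf l}c_{\mathbf l}\,\hat g_{\mathbf l}\,.
\end{equation}
Here $\mathbf l$ runs over the indices with entries at least $2$, depth less than $r$ and weight $l<k$, and $c_{\mathbf l}$ is a rational combination of multiple zeta values of weight $k-l$. In particular $c_{\mathbf l}$ is real, and it vanishes if $l=k-1$.

Following \cite{Yu}, put $F^\flat(\tau)=(-1)^h\overline{F(-\bar\tau)}$ for $F\in\mes_h$. The drop in weight in the next statement also appears in \cite{Yu} and \cite{Ki}.

\begin{prop}\label{prop:phi}
The map $F\mapsto F^\flat$ extends to an automorphism $\phi$ of the $\CC$-algebra $\mc$, and
\[
\phi=1-\sum_{m\geq3}\partial_m\,,
\]
where $\partial_m$ is defined over $\RR$, lowers the weight by $m$ and lowers the depth by at least one.
\end{prop}

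\begin{proof}
By \eqref{eq:Fourier}, $G_{\mathbf k}-G_{\mathbf k}^\flat=2\sum_{k-l\text{ odd}}c_{\mathbf l}\hat g_{\mathbf l}$. Inverting the triangular system \eqref{eq:Fourier}, we see that this is a real combination of multiple Eisenstein series of weight at most $k-3$ and depth less than $r$. By \eqref{eq:BK} the map $F\mapsto F^\flat$ has a $\CC$-linear extension. It is multiplicative, and it is unipotent on each $\mc_{\leq k}$.
\end{proof}

Put $\partial_2=\partial/\partial G_2=-2\delta$. By \cite[Main Theorem A]{BK} this operator sends $G_{k_1,\dots,k_r}$ to $G_{k_2,\dots,k_r}$ if $k_1=2$ and to $0$ otherwise, so it also lowers the depth. We define derivations $\sigma_m$ of weight $-m$ by
\[
\sigma_2=\partial_2,\qquad \sum_{m\geq3}\sigma_m=-\log\phi\,.
\]

\begin{rem}\label{rem:dim}
For odd $j\geq3$ we have $\phi G_j=G_j-2\zeta(j)$. Hence $\sigma_jG_j=2\zeta(j)$ and $\sigma_mG_j=0$ for $m\neq j$, so that $G_3,G_5,G_7,\dots$ are algebraically independent. Their $r$-fold products show that $\dim V_k\gg_rk^r$ in case {\upshape(b)}.
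\end{rem}

A \emph{word} is a possibly empty sequence $u=(m_1,\dots,m_\ell)$ of integers $m_i\geq2$. Its length is $\ell$, and we put $|u|=m_1+\cdots+m_\ell$ and $\partial_u=\partial_{m_1}\cdots\partial_{m_\ell}$. A series $\Theta=\sum_u\Theta_uX_u$ in noncommuting letters $X_2,X_3,\dots$ acts on $\mc$ through $X_m\mapsto\partial_m$. We will use the norms
\[
\|\Theta\|=\sum_u8^{|u|}|\Theta_u|,\qquad \nd F=\sum_h\max_u\|\partial_uF_h\|_{1/2}\,.
\]
The series of finite norm form a Banach algebra, and $\nd{\Theta F}\leq\|\Theta\|\,\nd F$. For $\lambda\in\CC^\times$, the automorphism $\lambda^W$ multiplies $\mc_h$ by $\lambda^h$.

\section{Continued fractions and the main estimate}\label{sec:main}

In this section we describe the modular transformations of $\mc$ by operators which depend holomorphically on a variable in a cut plane. In depth one their coefficients are the period functions studied by Bettin and Conrey \cite{BC}.

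Let $\tau\in\HH$ and $z=-\tau$. For a reduced fraction $x=d/c$ with $c\geq1$, choose integers $a,b$ with $bc-ad=1$ and put
\[
\nu_x=cz+d,\qquad \gamma_x(z)=\frac{az+b}{cz+d}=\frac ac+\frac1{c(cz+d)}\in\HH\,.
\]
After replacing a matrix by its negative, the transformation formula \cite[Theorem 1.5]{Yu} states that for $F\in\mesadm$ of weight $h$
\begin{equation}\label{eq:Yu}
\nu_x^{-h}F(\gamma_x(z))=F(\tau)+\sum_{t\in\QQ,\ t\geq x}\nu_t^{-h}(F-F^\flat)(\gamma_t(z))\,,
\end{equation}
and that this series converges absolutely. Define measures on the real $t$-line by
\[
\omega_2=\frac{\pi i\,dt}{(z+t)^2},\qquad \omega_m=\sum_{t\in\QQ}\nu_t^{-m}[t]\quad(m\geq3)\,,
\]
where $[t]$ is the unit mass at $t$. For $x\in\QQ$ and $z\in\CC\setminus(-\infty,-x]$ put
\[
P_x(z)=\sum_{u=(m_1,\dots,m_\ell)}X_u\int_{t_1\geq\cdots\geq t_\ell\geq x}\omega_{m_1}(t_1)\cdots\omega_{m_\ell}(t_\ell),\qquad P=P_0,\qquad g(z)=P(z)z^W\,.
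\]

\begin{prop}\label{prop:trans}
Let $F\in\mc$, $\tau\in\HH$ and $x\in\QQ$.
\begin{enumerate}[(i)]
\item If $z+\tau\in\ZZ$, then $F(\gamma_x(z))=\big(P_x(z)\nu_x^WF\big)(\tau)$. In particular,
\begin{equation}\label{eq:move}
F\Big(\frac1{j-\tau}\Big)=\big(g(j-\tau)F\big)(\tau)\qquad(j\in\ZZ)\,.
\end{equation}
\item The operator $P_x(z)$ is a limit of finite products of operators $\exp(\lambda\sigma_2)$ and $\exp\big(\sum_{m\geq3}\nu_t^{-m}\sigma_m\big)$. In particular, it is an algebra automorphism of $\mc$.
\item If $F$ has weight $h$ and $\lambda(\tau)$ is the length of a shortest nonzero vector of $\ZZ\tau+\ZZ$, then $|F(\tau)|\leq(C/\lambda(\tau))^h\nd F$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By periodicity we can take $z=-\tau$. For $F\in\mesadm$ of weight $h$ and real $x$, let $\chi_x(F)$ be the right-hand side of \eqref{eq:Yu}. Extend $\chi_x$ linearly to $\mc$ by
\[
\chi_x(FG_2^j)=\chi_x(F)\Big(G_2(\tau)+\frac{\pi i}{z+x}\Big)^j\,.
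\]
The transformation law of $G_2$ shows that $\chi_x(F)=\nu_x^{-h}F(\gamma_x(z))$ for all $F\in\mc_h$ and all rational $x$. In the last display the first factor is the sum of its jumps, and the second is smooth. Since $\phi$ is multiplicative and fixes $G_2$, the product rule gives
\[
\chi_x(F)=F(\tau)+\sum_{m\geq2}\int_{t\geq x}\chi_t(\partial_mF)\,\omega_m(t)\qquad(F\in\mc)\,.
\]
Iterating this identity, which terminates because the weight drops, we get $\chi_x(F)=(P_x(z)F)(\tau)$.

(ii) Keep only the atoms in a finite set of rational numbers. Then the iterated integral is an ordered product. An interval between two atoms contributes $\exp(\sigma_2\int\omega_2)$, and the atom $t$ contributes $(1-\sum_{m\geq3}\nu_t^{-m}\partial_m)^{-1}=\nu_t^W\phi^{-1}\nu_t^{-W}$. The truncated measures converge in total variation.

(iii) Write $\tau=\gamma_x(-\tau_0)$ with $\tau_0$ in the standard fundamental domain, the case $\tau\in\tau_0+\ZZ$ being trivial. Then $\lambda(\tau)=|\nu_x|^{-1}$. For $z=-\tau_0$ the total variation of each $\omega_m$ on $\RR$ is bounded by an absolute constant. There are at most $2^h$ words with $|u|\leq h$, so the claim follows from (i).
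\end{proof}

Since $\lambda(\tau)\geq\min(1,\Im\tau)$, part (iii) gives
\begin{equation}\label{eq:growth}
\|F\|_y\leq(C/y)^k\nd F\qquad(F\in\mc_{\leq k},\ 0<y\leq1)\,.
\end{equation}
Let $\Re z\geq C_0$, where $C_0$ is a large absolute constant. On $[0,\infty)$ the total variations satisfy $|\omega_2|\leq\pi/\Re z$ and $\sum_{m\geq3}8^m|\omega_m|\ll\sum_{c\geq1,\,d\geq0}(c\Re z+d)^{-3}\ll(\Re z)^{-2}$. Therefore
\begin{equation}\label{eq:small}
\|P_x(z)^{\pm1}-1\|\ll\frac1{\Re z}\quad(x\geq0),\qquad \Big\|P(z)-1-\frac{\pi i}zX_2\Big\|\ll\frac1{(\Re z)^2}\,.
\end{equation}
Together with \eqref{eq:move}, this is a form of \cite[Proposition 4.1]{BK} which is uniform in the weight. We can now state the main estimate.

\begin{thm}\label{thm:main}
In each of the cases {\upshape(a)}, {\upshape(b)} and {\upshape(c)} there are $Y=Y_k\geq8$ and $B=B_k\geq k\log(kY)$ such that
\begin{equation}\label{eq:main}
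\nd F\leq e^B\,\|P_x(z)F\|_{1/Y}
\end{equation}
for all $F\in V_k$, all rational $x\geq0$ and all real $z\geq B$. They satisfy
\begin{enumerate}[(a)]
\item $Y\ll k^{2n-2+\varepsilon/2}$ and $B\ll k\log k$, with constants depending on $f_1,\dots,f_n,\varepsilon$;
\item $Y\ll_r(k\log k)^{4r+2}$ and $B\ll_rk\log k$;
\item $Y\leq C^k$ and $B\ll k^2$.
\end{enumerate}
\end{thm}

In all cases $BY\ll b_k$ and $B^3Y\ll k^2b_k$. In \eqref{eq:move} the argument of $g$ is tied to $\tau$, and the following lemma will allow us to vary the two independently. It is a form of the sampling formula with a Gaussian multiplier, see \cite{SS}.

\begin{lem}\label{lem:sampling}
Let $N\geq3$ and $j_0$ be integers, and let $f$ be holomorphic on the closed square $S$ with centre $j_0$ and sides of length $2N+1$ parallel to the axes. Then for $|\zeta-j_0|\leq2$
\[
|f(\zeta)|\ll N\max_{j\in S\cap\ZZ}|f(j)|+e^{-N}\max_S|f|\,.
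\]
\end{lem}

\begin{proof}
Assume $j_0=0$ and $\zeta\notin\ZZ$, and put $R=N+\frac12$. By the residue theorem,
\[
\frac{f(\zeta)e^{-\zeta^2/R}}{\sin\pi\zeta}+\sum_{|j|\leq N}\frac{(-1)^jf(j)e^{-j^2/R}}{\pi(j-\zeta)}=\frac1{2\pi i}\int_{\partial S}\frac{f(w)e^{-w^2/R}}{(w-\zeta)\sin\pi w}\,dw\,.
\]
On $\partial S$ we have $|\sin\pi w|\gg e^{\pi|\Im w|}$, and hence $|e^{-w^2/R}/\sin\pi w|\ll e^{-R}$. Now multiply by $e^{\zeta^2/R}\sin\pi\zeta$ and use $|\sin\pi\zeta|\ll\min(1,|j-\zeta|)$.
\end{proof}

\section{Consequences: the weight grading and the lowering operator}\label{sec:constant}

In this section we treat constant coefficients. Letting $z\to\infty$ in \eqref{eq:main} and using \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:doubling}
e^{-B}\nd F\leq\|F\|_{1/Y},\qquad \|F\|_{1/(2Y)}\leq e^{CB}\nd F\qquad(F\in V_k)\,.
\end{equation}
The passage from such growth inequalities to zero estimates is classical, compare \cite{CP}.

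\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
By the three circles theorem, $\|F\|_{1/Y}\leq\|F\|_{1/2}^\theta\|F\|_{1/(2Y)}^{1-\theta}$ with $\theta=1/(Y-1)$. Inserting \eqref{eq:doubling} gives $\nd F\leq e^{CBY}\|F\|_{1/2}$, and $\|\delta^mF_h\|_{1/2}\leq\nd F$ by definition.
\end{proof}

Let $0<y\leq1/8$, let $F$ be holomorphic for $|q|<1$ and let $Z\leq Z(F)$ be finite. Choose $Z$ zeros of $F$ in $|q|\leq e^{-\pi}$, and let $\mathcal B_y$ be their Blaschke product for the disc $|q|\leq e^{-2\pi y}$. For $\Im\tau\geq2y$ each factor has modulus at most $(\varrho+\varrho')/(1+\varrho\varrho')$, where $\varrho=e^{-2\pi y}$ and $\varrho'=e^{-3\pi/4}$. Hence
\begin{equation}\label{eq:Blaschke}
|\mathcal B_y|=1\quad\text{for }\Im\tau=y,\qquad |\mathcal B_y|\leq e^{-\kappa Zy}\quad\text{for }\Im\tau\geq2y\,.
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{thm:A} for $L=0$]
Take $y=1/(2Y)$. The maximum principle for $F/\mathcal B_y$ gives $\|F\|_{2y}\leq e^{-\kappa Zy}\|F\|_y$. Since $\nd F>0$, it follows from \eqref{eq:doubling} that $Z\ll BY$.
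\end{proof}

\section{Polynomial coefficients}\label{sec:polynomial}

In this section we finish the proof of Main Theorem~\ref{thm:A}. The idea is to freeze the coefficients near a fraction whose denominator has size $\sqrt L$. We regard polynomials in $q=e^{2\pi i\zeta}$ as entire functions of $\zeta$.

\begin{lem}\label{lem:good}
Let $L$ be sufficiently large, and let $E$ be a polynomial in $q$ of degree at most $L$ without zeros in $|q|<1$. Then there are integers with $bc-ad=1$ and $\sqrt L<d<c\leq2\sqrt L$, and a point $\xi\in[a/c,b/d]$, such that
\[
|E(\zeta)|\leq C|E(\xi)|\qquad\text{for }|\zeta-\xi|\leq2/L\,.
\]
\end{lem}

\begin{proof}
There are $\gg L$ coprime pairs $(c,d)$ in this range, and each determines a Farey interval $[a/c,b/d]\subset[0,1]$ of length $1/(cd)$. Fractions in the interior of such an interval have denominator at least $c+d>2\sqrt L$, so the interiors are disjoint. The union of the intervals therefore has measure at least some absolute $\kappa>0$.

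Let $\alpha_j$ be the zeros of $E$ in the $q$-plane. The function $\psi(q)=L-\sum_jq/(q-\alpha_j)$ has positive real part for $|q|<1$, and $\psi(0)=L$. Since $|\psi|^{1/2}\leq\sqrt2\Re\psi^{1/2}$, Fatou's lemma shows that the mean of $|\psi|^{1/2}$ on the unit circle is at most $\sqrt{2L}$. For $0<\eta<1$, the points of the circle within $\eta/L$ of some $\alpha_j$ have measure $O(\eta)$, and the integral of $\sum_j|q-\alpha_j|^{-2}$ over the remaining points is $O(L^2/\eta)$. Take $\eta$ small in terms of $\kappa$. By Markov's inequality, one of the intervals contains a point $\xi$ such that $q_0=e^{2\pi i\xi}$ satisfies
\[
\Big|\sum_j\frac1{q_0-\alpha_j}\Big|\ll L,\qquad \sum_j\frac1{|q_0-\alpha_j|^2}\ll L^2\,.
\]
Summing $\log|1+w|\leq\Re w+|w|^2/2$ over $w=(q-q_0)/(q_0-\alpha_j)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:A} for $L\geq1$]
We can assume that $L$ is large. Consider the $V_k$-valued polynomials
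\[
\mathsf F(\zeta)=\sum_{l,h}e^{2\pi il\zeta}F_{l,h},\qquad v(\zeta)=(\sqrt L)^W\mathsf F(\zeta)\,.
\]
We have to bound the zeros of $F(\tau)=\mathsf F(\tau)(\tau)$.

\emph{A scalar majorant.} Since $\dim V_k\leq2^k$, John's theorem gives a Hermitian norm on $V_k$ with $|\cdot|_2\leq\nd\cdot\leq2^k|\cdot|_2$. By the Fej\'er--Riesz theorem there is a polynomial $E$ as in Lemma~\ref{lem:good} with $|E|=|v|_2$ on the real line. The maximum principle, applied to $v/E$ and to the quotient of the reciprocal polynomial of $v$ by $E$, shows that
\[
|v(\zeta)|_2\leq|E(\zeta)|,\qquad |v(\bar\zeta)|_2\leq e^{2\pi L\Im\zeta}|E(\zeta)|\qquad(\Im\zeta\geq0)\,.
\]
Choose $a,b,c,d,\xi$ by Lemma~\ref{lem:good}, put $x=d/c$, and rescale so that $|E(\xi)|=1$. Then
\begin{equation}\label{eq:vbound}
|E(\zeta)|\leq C,\qquad \nd{v(\zeta)}\leq C^k\qquad(|\zeta-\xi|\leq2/L)\,.
\end{equation}
Let $N=\lceil KB\rceil$ with a large absolute constant $K$, and put $y=1/(200LN^2Y)$.

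\emph{Many zeros make $F$ small.} Let $\Im\tau=y$. The lattice $\ZZ\tau+\ZZ$ has covolume $y$ and the basis $c\tau-a$, $d\tau-b$, whose elements have length at most $4\sqrt L\,|\tau-\xi+i/L|$. Therefore
\[
\frac1{\sqrt L\,\lambda(\tau)}\leq\frac{4|L(\tau-\xi)+i|}{Ly}\,,
\]
and the right-hand side is at least $1$. By Proposition~\ref{prop:trans} (iii), the function
\[
\frac{F(\tau)}{E(\tau)\,\mathcal B_y(\tau)\,(L(\tau-\xi)+i)^k}
\]
is at most $(CN^2Y)^k$ in modulus on the line $\Im\tau=y$. It is holomorphic and bounded above this line, so the same bound holds there. By \eqref{eq:Blaschke} and \eqref{eq:vbound},
\begin{equation}\label{eq:Fsmall}
|F(\tau)|\leq(CN^2Y)^ke^{-\kappa Zy}\qquad(|\tau-\xi|\leq2/L,\ \Im\tau\geq2y)\,.
\end{equation}

\emph{Freezing the coefficients.} Now fix $\tau$ with $|\Re\tau|\leq1/2$ and $\Im\tau=1/Y$, and put
\[
f(z)=\Big(P_x(z)(cz+d)^W\mathsf F(\gamma_x(z))\Big)(\tau)\qquad(\Re z\geq N-1,\ |z|\leq6N)\,.
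\]
In this region $|\gamma_x(z)-\xi|\leq2/L$. So $|f|\leq(CNY)^k$ by \eqref{eq:growth}, \eqref{eq:small} and \eqref{eq:vbound}. If $z=j-\tau$ with an integer $j\in[N,4N]$, then $f(z)=F(\gamma_x(z))$ by Proposition~\ref{prop:trans} (i), and $\Im\gamma_x(z)=1/(Y|cz+d|^2)\geq2y$. Hence \eqref{eq:Fsmall} applies at these points. Lemma~\ref{lem:sampling} for $\zeta\mapsto f(\zeta-\tau)$ now gives, for all real $z\in[2N,3N]$,
\[
|f(z)|\leq N(CN^2Y)^k\big(e^{-\kappa Zy}+e^{-N}\big)\,.
\]
For such $z$ the element $(cz+d)^W\mathsf F(\gamma_x(z))\in V_k$ does not depend on $\tau$. Since $cz+d\geq\sqrt L$, its norm $\nd\cdot$ is at least $|E(\gamma_x(z))|$. Taking the supremum over $\tau$ and using Theorem~\ref{thm:main}, we find
\begin{equation}\label{eq:Esmall}
|E(\gamma_x(z))|\leq e^BN(CN^2Y)^k\big(e^{-\kappa Zy}+e^{-N}\big)\qquad(2N\leq z\leq3N)\,.
\end{equation}

\emph{Conclusion.} The points $\gamma_x(z)$ in \eqref{eq:Esmall} fill a segment of length $\gg1/(LN)$ within $1/L$ of $\xi$. Its harmonic measure at the centre of the disc $|\zeta-\xi|<2/L$ is $\gg1/\log N$. By the two-constants theorem and \eqref{eq:vbound}, the maximum of $|E|$ on the segment is at least $N^{-C}$. Further, $B\geq k\log(kY)$ implies $k\log B\leq2B$. Thus \eqref{eq:Esmall} yields
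\[
e^{-CB\log K}\leq e^{-\kappa Zy}+e^{-KB}\,.
\]
For $K$ large this forces $Zy\ll B$, that is, $Z\ll LB^3Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Nes}]
Let $A$ be the graded algebra generated by the homogeneous parts. The case $n=0$ is trivial. Otherwise, by graded Noether normalization, $A$ is finite over a subalgebra $A_0=\CC[f_1,\dots,f_n]$ as in case (a). Treat $q$ as an indeterminate. The norm of the nonzero element $Q(q,F_1,\dots,F_m)\in A[q]$ is a nonzero element of $A_0[q]$ of degree $O(L)$ and weight $O(D)$. By the characteristic equation it is a multiple of $Q(q,F_1,\dots,F_m)$ in $A[q]$, so it has at least as many zeros. Apply Main Theorem~\ref{thm:A} to the norm, with $\varepsilon=1$.
\end{proof}

\section{Proof of the main estimate}\label{sec:proof}

This section contains the proof of Theorem~\ref{thm:main} and is independent of Sections~\ref{sec:constant} and~\ref{sec:polynomial}. The spaces $V_k$ increase with $k$, so we can assume that $k$ is large. We are also free to enlarge $B$. In the cases (b) and (c) the space $V_k$ is stable under all $\partial_m$, and $\nd F\leq2\nd{P_x(z)F}$ by \eqref{eq:small}. In these two cases it is therefore enough to prove
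\begin{equation}\label{eq:reduced}
\nd F\leq e^B\|F\|_{1/Y}\qquad(F\in V_k)\,.
\end{equation}

\subsection{The expansion of $P(z)$ at infinity}

\begin{lem}\label{lem:Gevrey}
There are series $p_0=1,p_1,p_2,\dots$ with $\|p_i\|\leq(Ci)^i$ for $i\geq1$ such that
\[
\Big\|P(z)-\sum_{i<T}p_iz^{-i}\Big\|\ll\Big(\frac{CT}{\Re z}\Big)^T\qquad(T\geq1,\ \Re z\geq CT)\,.
\]
For $i\geq1$ the series $p_i$ has no constant term. The coefficient of $X_m$ in $p_i$ is zero for $i<m-1$, and for $i=m-1$ it is a number $\beta_m$ with $|\beta_m|\geq1/m$.
\end{lem}

\begin{proof}
We have $P(z-1)=P_{-1}(z)=P(z)H(z)$, where $H(z)$ is the corresponding iterated integral over $[-1,0)$. It is holomorphic for $|z|\geq C_0$, and $\|H(z)-1\|\ll|z|^{-2}$ there. So $H(z)=1+\sum_{j\geq2}H_jz^{-j}$ with $\|H_j\|\leq A^j$ for an absolute constant $A\geq C_0$. The formal solution $\sum p_iz^{-i}$ of this difference equation with $p_0=1$ is given by
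\[
j\,p_j=\sum_{0\leq i<j}p_i\bigg(H_{j+1-i}-\binom j{i-1}\bigg)\,.
\]
Thus $\|p_j\|\leq2A\sum_{i<j}(Aj)^{j-i}\|p_i\|$, and by induction $\|p_j\|\leq(4A^2j)^j$.

Put $P^{[T]}(z)=\sum_{i<T}p_iz^{-i}$ and $R=16A^2T$. The defect $\Delta(z)=P^{[T]}(z-1)-P^{[T]}(z)H(z)$ is holomorphic and $O(1)$ for $|z|\geq R$, and it vanishes to order at least $T+1$ at infinity. By the Schwarz lemma, $\|\Delta(z)\|\ll(R/|z|)^{T+1}$. The error $\Xi=P-P^{[T]}$ satisfies $\Xi(z)=\Xi(z+1)H(z+1)-\Delta(z+1)$ and tends to $0$ as $\Re z\to\infty$. Since $\prod_{j\geq1}\|H(z+j)\|\ll1$, we get
\[
\|\Xi(z)\|\ll\sum_{j\geq1}\|\Delta(z+j)\|\ll(R/\Re z)^T\qquad(\Re z\geq R)\,.
\]

The constant term of $P(z)$ is $1$, and the coefficient of $X_2$ is $\rho_2(z)=\pi i/z$. For $m\geq3$ the coefficient of $X_m$ is $\rho_m(z)=\sum(cz+d)^{-m}$, summed over coprime $c\geq1$ and $d\geq0$. By dominated convergence, $z^{m-1}\rho_m(z)$ tends to $\beta_m=\frac1{m-1}\sum_{c\geq1}\varphi(c)c^{-m}$ for real $z\to\infty$, where $\varphi$ is Euler's function.
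\end{proof}

We write $\hat g(z)=\sum_ip_iz^{-i}z^W$ for the resulting formal expansion of $g(z)$. By Cauchy's formula, it can be differentiated termwise.

\subsection{Proof of Theorem~\ref{thm:main} in case (a)}

Here constants may depend on $f_1,\dots,f_n$ and $\varepsilon$. Fix a space $V=\mc_{\leq k_0}$ containing all $f_i$. Let $\mathfrak u\subset\operatorname{End}(V)$ be the nilpotent Lie algebra generated by the $\sigma_m$, $m\geq2$. The connected algebraic group $\mathcal G=\{\exp(\sigma)\lambda^W\mid\sigma\in\mathfrak u,\ \lambda\in\CC^\times\}$ has the Lie algebra $\mathfrak g=\CC W\oplus\mathfrak u$, and it contains all $P_x(z)$ by Proposition~\ref{prop:trans} (ii). It acts on the dual space $V^*$ from the right. Let $\ev_\tau\in V^*$ be the evaluation at $\tau$, and let $\mathcal X\subset V^*$ be the Zariski closure of the set of all $\ev_\tau p$ with $\tau\in\HH$ and $p\in\mathcal G$. This variety is irreducible.

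\begin{lem}\label{lem:orbit}
For generic $\tau$, the space $\CC\frac d{d\tau}\ev_\tau+\ev_\tau\mathfrak g$ has dimension $\dim\mathcal X$.
\end{lem}

\begin{proof}
Every nonempty $\mathcal G$-stable Zariski open subset of $\mathcal X$ contains $\ev_\tau$ for generic $\tau$. So $\ev_\tau\mathcal G$ is an orbit of maximal dimension for generic $\tau$, and $R\mapsto R(\ev_\tau)$ embeds the field $\CC(\mathcal X)^{\mathcal G}$ into the meromorphic functions on $|q|<1$. By Proposition~\ref{prop:trans} (i), the functions in the image are invariant under $\SL_2(\ZZ)$. They are thus rational functions of the $j$-invariant.

By Rosenlicht's theorem \cite{Ro}, the codimension of an orbit of maximal dimension equals the transcendence degree of $\CC(\mathcal X)^{\mathcal G}$, which is therefore at most $1$. If it equals $1$, then a nonconstant invariant is nonconstant along $\ev_\tau$, so $\frac d{d\tau}\ev_\tau$ is generically not tangent to the orbit.
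\end{proof}

Let $\mathbb L_s$ be the fraction field of $\CC[[z_1^{-1},\dots,z_s^{-1}]]$, and put $\hat p_s=\hat g(z_1)\cdots\hat g(z_s)$. Polynomial equations pass to asymptotic expansions, so $\hat p_s\in\mathcal G(\mathbb L_s)$.

\begin{lem}\label{lem:span}
For some $s$, the elements $(\partial\hat p_s/\partial z_i)\,\hat p_s^{-1}$ with $1\leq i\leq s$ span $\mathfrak g\otimes\mathbb L_s$.
\end{lem}

\begin{proof}
These elements are $\Omega_i=\Ad(\hat p_{i-1})\Omega(z_i)$, where $\Omega=\hat g'\hat g^{-1}$. Let $\mathfrak h\subset\mathfrak g$ be the complex span of all Laurent coefficients of all $\Omega_i$, $i\geq1$.

We first show that $\mathfrak h=\mathfrak g$. The operator $\Ad(\hat g(z))$ maps $\mathfrak h((z^{-1}))$ into itself, and hence onto itself. Differentiating, we see that this space is stable under the bracket with $\Omega(z)$. So $\mathfrak h$ contains the Lie algebra $\mathfrak h_0$ generated by the coefficients of $\Omega$. The coefficient of $z^{-1}$ is $W$, so $\mathfrak h_0$ is graded by weight. By the proof of Proposition~\ref{prop:trans} (ii), $\log P(z)\equiv\sum_m\rho_m(z)\sigma_m$ modulo $[\mathfrak u,\mathfrak u]$. Since $[\sigma_m,W]=m\sigma_m$, this gives
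\[
\Omega(z)\equiv\frac Wz+\sum_{m\geq2}\Big(\rho_m'(z)+\frac mz\rho_m(z)\Big)\sigma_m=\frac Wz+\sum_{m\geq2}\big(\beta_mz^{-m}+O(z^{-m-1})\big)\sigma_m\,.
\]
Hence $\mathfrak h_0\cap\mathfrak u$ maps onto $\mathfrak u/[\mathfrak u,\mathfrak u]$. As $\mathfrak u$ is nilpotent, $\mathfrak h_0=\mathfrak g$.

Now choose $s$ such that the span $\mathcal T$ of $\Omega_1,\dots,\Omega_s$ has the largest possible dimension. After extending scalars, $\Ad(\hat p_s)^{-1}\mathcal T$ contains $\Ad(\hat g(z_{s+1})\cdots\hat g(z_{i-1}))\Omega(z_i)$ for all $i>s$. This space is defined over $\mathbb L_s$, so it contains all coefficients of these series. Thus it contains $\mathfrak h=\mathfrak g$.
\end{proof}

Fix such an $s$. For $\tau\in\HH$ with $|\tau|\leq1$ and complex \emph{digits} $a=(a_1,\dots,a_s)$ with $\Re a_i\geq C_0+1$, put
\[
\tau_0=\tau,\qquad z_i=a_i-\tau_{i-1},\qquad \tau_i=1/z_i\,.
\]
For $p\in\mathcal G$ we define a holomorphic map to $\CC^n$ by
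\[
\Psi_p(\tau,a)=\Big(\big(g(z_1)\cdots g(z_s)pf_j\big)(\tau)\Big)_{1\leq j\leq n}\,.
\]
If all digits are integers, then \eqref{eq:move} shows that
\begin{equation}\label{eq:digits}
\Psi_p(\tau,a)=\big((pf_j)(\tau_s)\big)_j,\qquad \Im\tau_s=\frac{\Im\tau}{|z_1\cdots z_s|^2}\,.
\end{equation}
By Lemma~\ref{lem:Gevrey}, $\Psi_p$ and its derivatives have asymptotic Laurent expansions in $a_1^{-1},\dots,a_s^{-1}$, whose coefficients are holomorphic in $\tau$ and polynomial in $p$.

\begin{lem}\label{lem:Jacobian}
There is a set $I\subset\{1,\dots,s\}$ with $n-1$ elements such that, for $p=1$, the Jacobian determinant $J_p$ of $\Psi_p$ with respect to $\tau$ and $(a_i)_{i\in I}$ has a nonzero asymptotic expansion.
\end{lem}

\begin{proof}
Consider the point $\ev_\tau\hat p_s$ of $\mathcal X$ over the fraction field of $\mathcal O(\HH)[[z_1^{-1},\dots,z_s^{-1}]]$. By Lemmas~\ref{lem:orbit} and~\ref{lem:span}, its derivatives with respect to $\tau,z_1,\dots,z_s$ span a space of dimension $\dim\mathcal X$. So it is a generic point of $\mathcal X$, and these derivatives span the tangent space. The linear forms $f_1,\dots,f_n$ are algebraically independent on $\mathcal X$, so their differentials are independent at a generic point. Thus the formal Jacobian matrix of $\Psi_1$ has rank $n$.

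Passing from $(\tau,z_1^{-1},\dots,z_s^{-1})$ to $(\tau,a_1^{-1},\dots,a_s^{-1})$ is an invertible formal substitution, which preserves this rank. If $f_1$ has weight $h$, the first coordinate of $\Psi_1$ begins with $f_1(\tau)(a_1\cdots a_s)^h$. So the column belonging to $\tau$ is nonzero, and it can be completed to a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\upshape(a)}]
Fix a small $\eta>0$ and a large integer $M$. Put $t=\lceil k^{(1+\eta)/M}\rceil$ and $N=t^M\asymp k^{1+\eta}$. Let $N_i=N$ for $i\in I$ and $N_i=t$ otherwise.

By Lemma~\ref{lem:Jacobian} there are $\tau^*\in\HH$ with $|\tau^*|<1$ and $\mu_0\in\ZZ^s$ such that the coefficient of $a^{\mu_0}$ in the expansion of $J_p(\tau^*,a)$ is bounded away from zero, for $p$ in a compact neighbourhood $\mathcal U$ of $1$. Write $\prod_iN_i^{\mu_{0,i}}=t^{m_0}$. Truncating the expansion far enough, we find a finite set $\mathcal M\ni\mu_0$ such that, for every fixed vector $\alpha$ of positive integers and $a_i=\alpha_iN_i$,
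\[
J_p(\tau^*,a)=\sum_{\mu\in\mathcal M}c_\mu(p)\,a^\mu+O(t^{m_0-1})\qquad(p\in\mathcal U)\,.
\]
The sum is a Laurent polynomial in $\alpha$ with support in $\mathcal M$, and one of its coefficients is $\gg t^{m_0}$. On the space of these Laurent polynomials, the maximum over a sufficiently large fixed grid $\{2,\dots,A\}^s$ is a norm. So for each $p\in\mathcal U$ there is a point $a^*=(\alpha_iN_i)_i$, with $\alpha$ in this grid, such that $|J_p(\tau^*,a^*)|\geq N^{-C}$.

Keep $a_i=a_i^*$ for $i\notin I$. Let $\mathcal D$ be a polydisc of small fixed radius around $(\tau^*,a^*)$ in the remaining $n$ variables. We have $|\Psi_p|\leq N^C$ for $\tau$ near $\tau^*$ and all digits of size $O(N)$. By the quantitative inverse function theorem, $\Psi_p(\mathcal D)$ contains a polydisc of radius $N^{-C}$, whose centre has size at most $N^C$.

Write $F\in V_k$ as $Q(f_1,\dots,f_n)$, so that $\deg Q\leq k$, and let $|Q|$ be the sum of the moduli of the coefficients of $Q$. Cauchy's estimates on the last polydisc give
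\begin{equation}\label{eq:Qlower}
|Q|\leq N^{Ck}\sup_{\mathcal D}|Q\circ\Psi_p|\,.
\end{equation}
Take $p=P_x(z)$, which lies in $\mathcal U$ for large $z$ by \eqref{eq:small}. It is an algebra automorphism, so \eqref{eq:digits} gives $Q\circ\Psi_p=(pF)(\tau_s)$ at integer digits. Apply Lemma~\ref{lem:sampling} successively in the variables $a_i$, $i\in I$, with centres $a_i^*$. At the integer points which occur we have $\Im\tau_s\geq1/Y$ with $Y=CN^{2(n-1)}t^{2s}$. Therefore
\[
\sup_{\mathcal D}|Q\circ\Psi_p|\leq N^C\|pF\|_{1/Y}+N^{Ck}e^{-N}|Q|\,.
\]
Since $k\log N=o(N)$, the last term can be absorbed in \eqref{eq:Qlower}, and $|Q|\leq k^{Ck}\|pF\|_{1/Y}$. For $\eta$ small and $M$ large we have $Y\ll k^{2n-2+\varepsilon/2}$.

It remains to compare the two norms. Fix a homogeneous basis of $V$, and consider a product of at most $k$ basis elements. Since $\partial_2$ is a derivation and $\phi$ is multiplicative, $\partial_m$ maps it to a combination of such products, the moduli of whose coefficients sum to at most $(Ck)^m$. Only words with $|u|\leq k$ act nontrivially on $F$, so $\nd F\leq k^{Ck}|Q|$. This proves \eqref{eq:main} with $B\ll k\log k$.
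\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} in case (b)}

Here constants may depend on $r$. Let $\pr_h$ be the projection onto weight $h$. For $0\leq j\leq k$, the coefficient of $z^j$ in $\hat g(z)$ acts on $V_k$ as
\begin{equation}\label{eq:pi}
\pi_j=\pr_j+\sum_{j<h\leq k}p_{h-j}\pr_h\,.
\end{equation}

\begin{lem}\label{lem:triangular}
For $F\in V_k$ we have $\nd F\leq k^{Ck}\max\|\pi_{j_1}\cdots\pi_{j_s}F\|_{1/2}$, where the maximum is taken over $s\leq2r+1$ and $0\leq j_i\leq k$.
\end{lem}

\begin{proof}
Let $u=(m_1,\dots,m_\ell)$ with $\ell\leq r$, and let $|u|\leq h\leq k$. Put $h_\ell=h$ and $h_{i-1}=h_i-m_i$, and expand
\[
\Pi=\pi_{h_0}\,\pi_{h_0+1}\,\pi_{h_1}\,\pi_{h_1+1}\cdots\pi_{h_{\ell-1}+1}\,\pi_{h_\ell}
\]
by means of \eqref{eq:pi}. Neighbouring factors have different indices, so a term vanishes if two neighbours both contribute their first summand. Hence at least $\ell$ of the $2\ell+1$ factors contribute a nonempty word. If exactly $\ell$ do, then they are the factors $\pi_{h_{i-1}+1}$, and these contribute $\pr_{h_{i-1}}p_{m_i-1}\pr_{h_i}$. By Lemma~\ref{lem:Gevrey},
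\[
\Pi=\beta_{m_1}\cdots\beta_{m_\ell}\,\partial_u\pr_h+\sum_{u',h'}c_{u',h'}\,\partial_{u'}\pr_{h'},\qquad \sum|c_{u',h'}|\leq k^{Ck}\,,
\]
where all words $u'$ have length greater than $\ell$. Words of length greater than $r$ act as zero on $V_k$, since each $\partial_m$ lowers the depth. Descending induction on $\ell$ now bounds every $\|\partial_uF_h\|_{1/2}$ as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\upshape(b)}]
Let $N$ be a large integer, $0<y\leq1/2$ and $z\in[2N,3N]$. For $\Im\tau=y$ and $|\Re\tau|\leq1/2$, apply Lemma~\ref{lem:sampling} to $\zeta\mapsto(g(\zeta-\tau)F)(\tau)$ at $\zeta=z+\tau$. By \eqref{eq:move}, \eqref{eq:growth} and \eqref{eq:small},
\[
\|g(z)F\|_y\leq CN\|F\|_{y/(5N)^2}+(CN/y)^ke^{-N}\nd F\,.
\]
Put $Y=2(5N)^{4r+2}$. Iterating $s\leq2r+1$ times, we obtain
\begin{equation}\label{eq:iterated}
\|g(z_1)\cdots g(z_s)F\|_{1/2}\leq N^{Ck}\big(\|F\|_{1/Y}+e^{-N}\nd F\big)\qquad(z_i\in[2N,3N])\,.
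\end{equation}

Now let $N=KT$ with integers $T>k$ and $K\geq C$. In $\prod_iz_i^{-k}g(z_i)=\prod_iP(z_i)z_i^{W-k}$, replace each $P$ by $P^{[T]}$. By Lemma~\ref{lem:Gevrey} this changes the operator by $O((C/K)^T)$ with respect to $\nd\cdot$. The new operator is a polynomial of degree less than $2T$ in each of the variables $N/z_i\in[\frac13,\frac12]$. The coefficients of such a polynomial are at most $C^T$ times its maximum on this cube. The coefficient of $\prod_iz_i^{j_i-k}$ is $\pi_{j_1}\cdots\pi_{j_s}$, so Lemma~\ref{lem:triangular} and \eqref{eq:iterated} give
\[
\nd F\leq N^{Ck}C^T\Big(\|F\|_{1/Y}+\big(e^{-KT}+(C/K)^T\big)\nd F\Big)\,.
\]
Fix $K$ so large that $C^T(e^{-KT}+(C/K)^T)\leq e^{-T}$. Then take $T=\lceil K'k\log k\rceil$, with $K'$ so large that $N^{Ck}e^{-T}\leq1/2$ for large $k$. This proves \eqref{eq:reduced} with $B\ll k\log k$ and $Y\ll(k\log k)^{4r+2}$.
\end{proof}

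\subsection{Proof of Theorem~\ref{thm:main} in case (c)}

In this case we use $O(k)$ bounded digits of both signs. Fix a large absolute integer $a$, and let $\tau\in\HH$ with $|\tau|\leq1$.

Put $J=\phi\,(-1)^W$. For real combinations $F$ of multiple Eisenstein series we have $\overline{F(-\bar\tau)}=(JF)(\tau)$. Let $z=a+\tau$, and let $\bar P$ be the coefficientwise conjugate of $P(\bar z)$. Conjugating \eqref{eq:move} at the point $-\bar\tau$ gives $(JF)(-1/z)=(J\bar Pz^WF)(\tau)$. Replacing $F$ by $J^{-1}F$ and extending linearly, we get for all $F\in\mc$
\begin{equation}\label{eq:negative}
F(-1/z)=\big(\phi\,\tilde Pz^WF\big)(\tau),\qquad \tilde P=(-1)^W\bar P(-1)^W\cdot z^W\phi^{-1}z^{-W}\,.
\end{equation}
Here $\tilde P$ is given by a series with $\|\tilde P-1\|\ll1/a$.

Fix a nonzero $F\in\mc_{\leq k}$, and let $\mathcal S$ be the finite set of all $\partial_uF_h$. Let $M_j(\tau)$ be the maximum of $|f(\tau)|$ over the $f\in\mathcal S$ of weight $j$, or $0$ if there are none. We call $(\tau,h)$ \emph{leading} if $M_{h-i}(\tau)\leq4^{-i}M_h(\tau)$ for all $i\geq1$. A \emph{move} replaces $\tau$ by $1/(a-\tau)$, $1/(2a-\tau)$ or $-1/(a+\tau)$. It divides $\Im\tau$ by at most $(3a)^2$.

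\begin{lem}\label{lem:climb}
\begin{enumerate}[(i)]
\item If $8^jM_j(\tau)$ is maximal at $j=h$, then $(\tau',h)$ is leading for $\tau'=1/(a-\tau)$, and $M_h(\tau')\geq\frac12|a-\tau|^hM_h(\tau)$.
\item Let $(\tau,h)$ be leading, let $\mu=M_h(\tau)>0$ and suppose that $|F(\tau)|<\mu/3$. Then at most one move leads to a point $\tau'$ for which $\max_j8^jM_j(\tau')$ is at least $\mu$ and is attained at some $j>h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $z=a-\tau$. For $f\in\mathcal S$ of weight $j$, \eqref{eq:move} and \eqref{eq:small} give
\[
|z^{-j}f(\tau')-f(\tau)|\leq\|P(z)-1\|\max_{i\geq0}8^{-i}M_{j-i}(\tau)\leq\tfrac12\,8^{h-j}M_h(\tau)\,.
\]
This implies the lower bound, and also $M_{h-i}(\tau')\leq3(8/|z|)^iM_h(\tau')$.

(ii) If $M_{h+i}(\tau)>4^{-i}\mu$ for some $i\geq1$, take $\tau'=\tau$. Otherwise $\sum_{j\neq h}M_j(\tau)\leq2\mu/3$. Then $|F_h(\tau)|<\mu$, so $\mu=|(\partial_mf)(\tau)|$ for some $m\geq2$ and some $f\in\mathcal S$ of weight $h+m$.

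Suppose that $m\geq3$. Then $|(\phi f)(\tau)|\geq\mu/3$, while $|(\phi f')(\tau)|\leq2\mu$ for every $f'\in\mathcal S$. For $z=a+\tau$ and $\tau'=-1/z$, formula \eqref{eq:negative} gives
\[
M_{h+m}(\tau')\geq|z|^{h+m}\mu/4,\qquad M_j(\tau')\leq3|z|^j\mu\quad\text{for all }j\,.
\]

Suppose that $m=2$. For $z\in\{a-\tau,2a-\tau\}$, \eqref{eq:small} gives
\[
z^{-h-2}f(1/z)=f(\tau)+\frac{\pi i}z(\partial_2f)(\tau)+O(\mu/a^2)\,.
\]
These two values differ by at least $\mu/a$. So for one choice of $z$ and $\tau'=1/z$,
\[
M_{h+2}(\tau')\geq|z|^{h+2}\mu/(2a),\qquad M_j(\tau')\leq2|z|^j\mu\quad\text{for all }j\,.
\]
In both cases the claim follows, since $|z|\geq a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case {\upshape(c)}]
Start at a point with $|\Re\tau|\leq1/2$, $\Im\tau=1/2$ and $\max_jM_j(\tau)\geq\nd F/(k+1)$. Lemma~\ref{lem:climb} (i) produces a leading pair with $\mu\geq\nd F/(2k+2)$. As long as $|F(\tau)|<\mu/3$, part (ii) followed by part (i) produces a leading pair of larger weight, without decreasing $\mu$. The weight cannot exceed $k$, so after at most $2k+1$ moves we reach a point with $|F(\tau)|\geq\nd F/(6k+6)$. This proves \eqref{eq:reduced} with $Y=2(3a)^{4k+2}$ and $B\ll k^2$.
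\end{proof}

\end{document}
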